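\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inte}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ni}{\mathsf{N_{isvt}}}

\title{An isovariant Wecken theorem without gap hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $f$ an isovariant self-map of a compact smooth $G$-manifold. We determine the least number of fixed orbits in the isovariant homotopy class of $f$, assuming only that $f$ preserves no two-dimensional stratum. In particular, the Reidemeister traces of $f$ on the open strata are then a complete obstruction to removing its fixed points isovariantly. We also prove, in all dimensions, that equivariant removal implies isovariant removal when the strata are $\pi_1$-injective in their fixed sets. Some such condition is needed: we give a counterexample, in codimension two, to a theorem stated by Klang and Yeakel.
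\end{abstract}

\maketitle

\section{Introduction}

A $G$-manifold $M$ is partitioned into the subspaces $M_H$ of points with isotropy group exactly $H$. An equivariant map which respects this partition is called \emph{isovariant}. An isovariant self-map $f$ thus has two families of restrictions: the maps $f^H$ of the compact fixed sets $M^H$, and the maps $f_H$ of the usually noncompact manifolds $M_H$. Equivariant fixed point theory is largely built on the first family. This paper shows that isovariant fixed point theory is governed by the second.

\medskip

To see how the strata interact, let $C_2$ act on $S^4=\R^4\cup\{\infty\}$ by a reflection, and take $f=id$. The mirror $S^3$ has Euler characteristic zero, but each open hemisphere has Euler characteristic one, and this forces a fixed point. That fixed point need not lie in an open hemisphere: a translation parallel to the mirror is isovariant and fixes only $\infty$. A count of fixed points must therefore record which strata can absorb the fixed points of which others.

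\medskip

Without a group action, Wecken \cite{Wec} proved that the Nielsen number of a self-map of a compact manifold of dimension at least three is the least number of fixed points in its homotopy class. In particular, the fixed points can be removed exactly when the Reidemeister trace $R(f)$ vanishes. Jiang \cite{Jia84} showed that this fails for surfaces. Equivariant removal theorems were proved by Wilczy\'nski \cite{Wil}, Fadell--Wong \cite{FW} and Klein--Williams \cite{KW}; the last two approaches were compared by K\"u\c{c}\"uk \cite{Kuc}. Wong \cite{Won93} and Weber \cite{Web} computed minimal numbers of fixed orbits. The standard hypotheses in this subject are
\begin{equation}\label{eq-gap}
\dim M^H\geq 3 \quad\text{and}\quad \dim M^H-\dim M^K\geq 2
\end{equation}
for all isotropy groups $H$ and all isotropy groups $K>H$. Ferrario \cite{Fer} studied the equivariant problem under weaker assumptions, and showed that the usual Nielsen invariants are not complete in general.

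\medskip

Klang and Yeakel \cite{KY} asked when the fixed points of an isovariant map can be removed by an isovariant homotopy. Their main theorem \cite[Theorem 4.1]{KY} asserts that, for $G$ finite and $M$ satisfying \eqref{eq-gap}, this is possible whenever it is possible equivariantly. We consider a more general problem.

\medskip

\noindent\textbf{Question.} For a compact Lie group $G$, how few fixed orbits can a map in a given isovariant homotopy class have?

\medskip

Write $WH=N_G(H)/H$. An \emph{$f$-stratum} is a component $P$ of some $M_H$ such that $WH$ is finite and $f(P)\subseteq P$. In Definition \ref{defn-N} we construct a number $\Ni(f)$ from the ordinary Reidemeister traces $R(f_H)$ and an incidence relation between the Reidemeister classes of different strata.

\begin{introthm}{Theorem \ref{thm-wecken}}
Let $G$ be a compact Lie group, $M$ a compact smooth $G$-manifold, and $f:M\to M$ an isovariant map. Every map isovariantly homotopic to $f$ has at least $\Ni(f)$ fixed orbits. If no $f$-stratum has dimension two, then some such map has exactly $\Ni(f)$ fixed orbits.
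\end{introthm}

\begin{introthm}{Corollary \ref{cor-complete}}
If no $f$-stratum has dimension two, then $f$ is isovariantly homotopic to a fixed point free map if and only if $R(f_H)=0$ for every isotropy group $H$ with finite Weyl group.
\end{introthm}

There is no condition on codimensions, and strata of dimension zero and one are allowed. By Jiang's example, dimension two must be excluded even for the trivial group. Traces on the open strata were suggested as invariants of $G$-spaces at the end of \cite[Section 4]{KY}, where their completeness was left open. The corollary establishes it for manifolds, outside dimension two.

\medskip

Our comparison with the equivariant problem needs no dimension hypothesis at all.

\begin{introthm}{Theorem \ref{thm-compare}}
Let $G$, $M$ and $f$ be as above, with strata of any dimension. Suppose that $\pi_1(P)\to\pi_1(M^H)$ is injective for every $f$-stratum $P\subseteq M_H$. If $f$ is equivariantly homotopic to a fixed point free map, then it is isovariantly homotopic to one.
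\end{introthm}

The hypothesis holds if all gaps between fixed sets are at least three. For finite nilpotent groups, it holds as soon as no gap equals two (Corollary \ref{cor-gaps}). A gap of two is permitted by \eqref{eq-gap}, and in that case the conclusion can fail.

\begin{introthm}{Theorem \ref{thm-example}}
There is a closed $5$-dimensional $C_2$-manifold $M$, with $3$-dimensional fixed set, which has the following property. For every $m\geq1$, some isovariant self-map of $M$ is equivariantly homotopic to a fixed point free map, while the least number of fixed points in its isovariant homotopy class is $4m$.
\end{introthm}

Thus Theorem 4.1 and Corollary 4.2 of \cite{KY} are false as stated. The proof there constructs an equivariant homotopy on a subspace with a single orbit type and treats it as isovariant, but the values of that homotopy may have larger isotropy groups. Theorem \ref{thm-compare} repairs and extends the statement, and Corollary \ref{cor-complete} gives the correct invariant for every manifold satisfying \eqref{eq-gap}. The example has no bearing on the other results of \cite{KY}, and our proofs do not use them.

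\medskip

Several of our ideas have earlier sources. Jiang, Zhao and Zheng \cite{JZZ} (see the account in \cite[Section 2.2]{JZ}) introduced fixed point classes on the open strata of a stratified map, related them to lower strata, and proved homotopy invariance. The lower bound in Theorem \ref{thm-wecken} is a variant of their theory; our contribution is that it is attained. Defining a Nielsen number as a minimum over covering sets of classes follows \cite{Won93,Web}. Moving fixed points into an invariant subspace goes back to Schirmer \cite{Sch}, and Wecken's method for free actions is in \cite{Won91}. The index argument for Theorem \ref{thm-compare} uses local Nielsen classes as in \cite{FH,Zha}, and taut maps as in \cite{Fer}. The main new step is Proposition \ref{prop-absorb}, which pushes fixed points into a lower stratum without letting any point change its isotropy group.

\subsection*{Structure of the paper.} Section 2 fixes conventions, recalls classical fixed point theory, and defines $\Ni(f)$. Section 3 extends homotopies from one stratum to the whole manifold and studies fixed points near a lower stratum. Section 4 proves the Wecken theorem, and Section 5 compares the isovariant and equivariant problems. Section 6 contains the counterexample and can be read on its own.

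\section{Preliminaries}

We use the fixed point index and its standard properties, as in \cite{Dol,Jia83}. Write $I=[0,1]$. The \emph{track} of a point $y$ under a homotopy $h_t$ is the path $t\mapsto h_t(y)$. The \emph{support} of $h_t$ is the closure of the set of points with nonconstant track.

\subsection{Isovariance}

Throughout, $G$ is a compact Lie group, $M$ is a compact smooth $G$-manifold with an invariant Riemannian distance $d$, and $f:M\to M$ is isovariant. The set $\Fix(f)$ is a union of orbits, which we call \emph{fixed orbits}.

We allow $M$ to have boundary. Attach an external collar, precompose a self-map with the retraction of the collar, and identify the enlarged manifold with $M$. This preserves the isovariant (or equivariant) homotopy class and the number of fixed orbits, and gives a map into $\inte M$. We therefore assume that all self-maps and homotopies take values in $\inte M$, and we put
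\[ M_H=\{x\in\inte M: G_x=H\}. \]
This is a manifold without boundary on which $WH$ acts freely, and $f_H:M_H\to M_H$ is a $WH$-map. We use three standard facts.

\begin{enumerate}[(F1)]
\item There are finitely many orbit types \cite[Chapter IV]{Bre}. Order them as $(H_1),\dots,(H_r)$ so that $j\leq i$ whenever $H_i$ is subconjugate to $H_j$. The union $M_k$ of the orbits of the first $k$ types is closed and is preserved by equivariant maps. Put $M_0=\emptyset$.
\item The space $(G/K)^H$ has finitely many $WH$-orbits \cite[II.5.7]{Bre}. Suppose that $WH$ is finite. Then $(G/K)^H$ is finite, so only finitely many isotropy groups $K$ contain $H$. Each of them has finite Weyl group, because $WK$ acts freely on $(G/K)^H$.
\item The space $M/G$ has a finite triangulation with constant orbit type on each open simplex, and $M$ is a finite $G$-CW complex \cite{Ill}. The $M_k$ are subcomplexes.
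\end{enumerate}

\begin{lemma}\label{lem-compress}
If $WH$ is finite and $\epsilon>0$, there is a homotopy $r_t:M_H\to M_H$ with tracks of diameter less than $\epsilon$, such that $r_0=id$ and $r_1$ has relatively compact image.
\end{lemma}

\begin{proof}
Let $H=H_k$, and subdivide so that $M_{k-1}/G$ is a full subcomplex of $M_k/G$. Pushing a short distance along join lines deforms its complement into a compact subset of that complement. Lift this deformation to the finite covering space $\{x\in M:G_x=H\}$, and compose with a short inward push along a collar of $\partial M$. By (F2), $M^H\to M/G$ is a finite-to-one map of compact metric spaces. Hence paths with sufficiently small image are uniformly small, and the lifted tracks can be made as small as required.
\end{proof}

\subsection{Classical fixed point theory}

For a self-map $g$ of a manifold $Q$ without boundary, let
\[ L_gQ=\{\omega:I\to Q\ :\ \omega(1)=g(\omega(0))\}. \]
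This space is locally path connected. A fixed point $y$ gives a constant path $\underline y\in L_gQ$. Two fixed points give the same component exactly when they are joined by a path $\alpha$ with $g\alpha\simeq\alpha$ rel endpoints.

If $g_t$ is a homotopy of $g=g_0$, a pair $(y,t)$ with $g_t(y)=y$ determines the path $s\mapsto g_{(1-s)t}(y)$ in $L_gQ$. Its component is a locally constant function of $(y,t)$. Homotopy invariance of the index gives:

\begin{itemize}
\item[$(*)$] If the pairs belonging to one component form a compact set, then the index of $g_t$ at the corresponding fixed points is independent of $t$.
\end{itemize}

Suppose that $WH$ is finite. The \emph{Reidemeister trace} $R(f_H)\in\Z[\pi_0L_{f_H}M_H]$ is obtained by deforming $f_H$ to a map with relatively compact image, and giving each component the index of the fixed points belonging to it. Composing with the homotopy of Lemma \ref{lem-compress} and applying $(*)$ shows that this is well defined and homotopy invariant. It is the usual Reidemeister trace of $f_H$ on a finite complex equivalent to $M_H$. It is also $WH$-invariant, since $WH$ commutes with $f_H$.

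\medskip

Let $Q$ be connected, let $D\subseteq Q$ be an embedded ball or half-space, and let $p\in D$. The evaluation map $\mathrm{Homeo}(Q)\to Q$ at $p$ is a fiber bundle and $D$ is contractible. So there is a continuous family of homeomorphisms
\begin{equation}\label{eq-psi}
\psi_z:Q\to Q\quad(z\in D),\qquad \psi_z(p)=z,\quad \psi_p=id.
\end{equation}
The next lemma records Wecken's classical moves in the form we need.

\begin{lemma}\label{lem-moves}
Let $Q$ be connected of dimension $n\geq3$, let $D\subseteq Q$ be a smooth closed $n$-ball, and let $g:D\to Q$ have no fixed points on $\partial D$. The following changes can be made by homotopies rel $\partial D$.
\begin{enumerate}[(a)]
\item Suppose that $\Fix(g)$ is finite, and that any two fixed points are joined by a path $\alpha$ in $D$ with $g\alpha\simeq\alpha$ rel endpoints in $Q$. Then $g$ can be changed to have at most one fixed point, and none if the total index is zero.
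\item Suppose that $g$ has no fixed points, and let $\omega$ be a path from $y\in\inte D$ to $g(y)$. Then $g$ can be changed to have $y$ as its only fixed point, in the class of $\omega$. For any $j\in\Z$, this point can then be split into two fixed points in the same class, of indices $j$ and $-j$, at any two points sufficiently near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta(z)=\psi_z^{-1}g(z)$. Homotopies of $g$ correspond to homotopies of $\theta$, and $\Fix(g)=\theta^{-1}(p)$.

In (a), the loops $\theta\alpha$ are null-homotopic. A lift of $\theta$ to the universal cover therefore meets at most one point above $p$. By the relative Hurewicz theorem, $\pi_n(Q,Q-p)$ is free abelian on the points above $p$, so $[\theta]$ is a multiple of one generator. Such a multiple is represented by the cone on a map to a small sphere about $p$. Thus $\theta$ is homotopic rel $\partial D$ to a map taking the value $p$ once. If the resulting fixed point has index zero, Hopf's degree theorem removes it in a chart.

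In (b), take $p=y$ and arrange by general position that $\omega(t)\neq y$ for $t>0$. Identify $(D,y)$ with the unit ball and its center. Drag $\theta(y)$ backwards along $\omega$, so that the new map is a reparametrization of $\theta$ for $|z|\geq\frac12$ and is $\omega(2|z|)$ for $|z|\leq\frac12$. This gives one fixed point, of index zero, in the required class. In a chart, $z-g(z)$ now has degree zero on a small sphere about $y$. Inside this sphere it can be replaced by a small map with two prescribed zeros, of degrees $j$ and $-j$.
\end{proof}

\subsection{The isovariant Nielsen number}

Write $\Lambda_H=L_{f_H}M_H$, and let $\Lambda=\bigcup_H\Lambda_H$, with the topology of uniform convergence in $M$.

\begin{defn}
A \emph{class} of $f$, of type $(H)$, is a subset $c=G\cdot\tilde c$ of $\Lambda$, where $WH$ is finite and $\tilde c$ is a component of $\Lambda_H$. It is \emph{essential} if $\tilde c$ has nonzero coefficient in $R(f_H)$. We write $c'\leq c$ if $c'$ meets the closure of $c$ in $\Lambda$. If $x$ is a fixed point and $WG_x$ is finite, $[x]$ denotes the class of $\underline x$, and we call this class \emph{occupied}.
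\end{defn}

There are finitely many essential classes. If $c$ has type $(H_k)$ and $c'\leq c$, then either $c'=c$ or the paths of $c'$ lie in $M_{k-1}$. This is because $G$ is compact, $M_k$ is closed, and $\tilde c$ is closed in $\Lambda_{H_k}$. We say that $c$ \emph{lies over} an $f$-stratum $P$ if its paths lie in $GP$.

Circles need a special convention. Suppose that an $f$-stratum $P$ is a circle. Its stabilizer in $WH$ acts freely, so we may identify $P$ with $\R/\Z$ and the stabilizer with $\frac1q\Z/\Z$. If $f$ has degree $e$ on $P$, it lifts to
\begin{equation}\label{eq-circle}
y\mapsto ey+\beta(y),\qquad \beta(y+\tfrac1q)=\beta(y).
\end{equation}
When $e=1$, the classes over $P$ are indexed by the integers, and the fixed points in class $j$ are the solutions of $\beta(y)=j$. The indexing is unique up to sign and translation.

\begin{defn}\label{defn-N}
Let $\cT$ be a finite set of classes, and let $\cT_P$ consist of those lying over $P$. If $P$ is a circle on which $f$ has degree one and $\#\cT_P\geq2$, put $w(\cT_P)=2(\max\cT_P-\min\cT_P)$. In every other case put $w(\cT_P)=\#\cT_P$. Let $w(\cT)$ be the sum of the $w(\cT_P)$, with one term for each set $GP$.

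Call $\cT$ a \emph{cover} if for every essential class $c$ there is a $c'\in\cT$ with $c'\leq c$. The \emph{isovariant Nielsen number} is
\[ \Ni(f)=\min\{w(\cT):\cT\text{ is a cover}\}. \]
\end{defn}

In the absence of circles of degree one, this is just the least size of a cover. An isovariant homotopy from $f$ to $f'$ gives continuous maps in both directions between their spaces $\Lambda$, by concatenation with tracks. These induce inverse bijections on classes, which preserve $\leq$, essential classes and $w$. We identify classes along homotopies in this way. In particular, $\Ni(f)$ is an isovariant homotopy invariant.

\section{Homotopy extension and absorption of fixed points}

In this section and the next two, when $H=H_k$ is given we write $W=WH$ and $A=M_{k-1}$.

\subsection{Homotopies of a stratum extend}

We deform isovariant maps by composing them pointwise with equivariant diffeomorphisms. The following lemma supplies enough of these; it is a simple instance of a spray in the sense of Gromov.

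\begin{lemma}\label{lem-spray}
Let $C\subseteq M_H$ be compact and $W$-invariant. There are a smooth family $\{\varphi_a\}_{a\in\R^l}$ of equivariant diffeomorphisms of $M$ with $\varphi_0=id$, a number $\epsilon>0$, and a continuous $W$-invariant function
\[ a:\{(y,y')\in C\times M_H: d(y,y')<\epsilon\}\to\R^l \]
such that $a(y,y)=0$ and $\varphi_{a(y,y')}(y)=y'$.
\end{lemma}

\begin{proof}
A vector in $T_yM_H=(T_yM)^H$ defines an invariant section of $TM$ along $Gy$. Extending and averaging gives an invariant vector field supported in $\inte M$. By compactness, finitely many such fields $\xi_1,\dots,\xi_l$ span $TM_H$ along $C$. Let $\varphi_a$ be the time one flow of $\sum a_i\xi_i$.

For $y\in C$, the map $a\mapsto\varphi_a(y)\in M_H$ is a submersion at $0$. Restrict it to the orthogonal complement of the kernel of its derivative, and let $a(y,-)$ be the local inverse. The inverse function theorem with parameters gives continuity and a uniform $\epsilon$. Invariance follows from uniqueness of the local inverse.
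\end{proof}

A homotopy $h_t:M_H\to M_H$ is \emph{controlled} if the diameter of the track of $y$ tends to zero as $y$ leaves the compact subsets of $M_H$. Compactly supported homotopies are controlled.

\begin{prop}\label{prop-extend}
Every controlled $W$-homotopy $h_t$ of $f_H$ extends to an isovariant homotopy of $f$ rel $A$.
\end{prop}

\begin{proof}
Put $B=A\cup\partial M$ and $U=M-B$. The set $S=GM_H$ is closed in $U$, and $S/G=M_H/W$.

First suppose that $h_t$ has compact support $C$, and let $U'$ be an invariant open neighborhood of $GC$ with compact closure in $U$. Apply Lemma \ref{lem-spray} to the union of the tracks of $C$. After subdividing $I$, we may assume that all tracks have diameter less than $\epsilon$. Put $b(y,t)=a(f(y),h_t(y))$ for $y\in C$, and $b(y,t)=0$ elsewhere on $M_H$. This defines a continuous invariant function on $S\times I$. By Tietze's theorem and averaging, it extends to an invariant function on $M\times I$ which vanishes for $t=0$ and outside $U'$. Then
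\[ z\mapsto\varphi_{b(z,t)}(f(z)) \]
is an isovariant homotopy which extends $h_t$ and is stationary outside $U'$.

In general, choose compactly supported invariant functions $0=\lambda_0\leq\lambda_1\leq\cdots\leq1$ on $M_H$ which are eventually $1$ on each compact set. Interpolating between $\lambda_j$ and $\lambda_{j+1}$ gives a compactly supported homotopy from $h_{\lambda_j(y)}(y)$ to $h_{\lambda_{j+1}(y)}(y)$. The $G$-saturations of these supports are locally finite in $U$. Extend the homotopies one after another, using a locally finite family of neighborhoods, and run the $j$th during $[1-2^{-j},1-2^{-j-1}]$. We obtain an isovariant homotopy $F_t$ of $f|_U$ whose restriction to $M_H$ is $h_{\sigma(y,t)}(y)$, for an invariant function $\sigma$ with $\sigma(y,0)=0$ and $\sigma(y,1)=1$. To obtain $h_t$ with its own parameter, perform the same construction with $t$ as an additional parameter, passing from $h_{t\lambda_j(y)}(y)$ to $h_{t\lambda_{j+1}(y)}(y)$ and choosing all the functions $b$ to vanish for $t=0$. The locally finite composite of the resulting diffeomorphisms, applied to $f(z)$, is an isovariant homotopy $F_t$ of $f|_U$ which restricts to $h_t$.

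If $B$ is empty we are done. Otherwise, since $h_t$ is controlled, there is a continuous invariant function $\delta:M\to[0,\infty)$ which vanishes on $B$ and equals the track diameter on $S$. The points $z\in U$ whose $F$-track has diameter less than $\delta(z)+d(z,B)$ form an open neighborhood of $S$. Choose an invariant function $\mu:U\to I$ which is $1$ on $S$ and $0$ outside this neighborhood. Then $F_{t\mu(z)}(z)$ extends continuously over $B$ by $f$.
\end{proof}

\begin{lemma}\label{lem-transverse}
After an isovariant homotopy rel $A$, the set $\Fix(f_H)$ is discrete if $W$ is finite, and empty if $W$ is infinite.
\end{lemma}

\begin{proof}
The $W$-maps $M_H\to M_H$ correspond to sections of the smooth bundle $(M_H\times M_H)/W\to M_H/W$. Fixed orbits correspond to intersections with the image of the diagonal. Locally this submanifold has codimension $\dim M_H$, while the base has dimension $\dim M_H-\dim W$. Approximate the section of $f_H$ by a smooth transverse section. A sufficiently close approximation in the fine topology is joined to it by a controlled homotopy. Apply Proposition \ref{prop-extend}.
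\end{proof}

\subsection{Classes near a lower stratum}

From now until the end of the section, $W$ is finite.

\begin{lemma}\label{lem-frontier}
If $x$ is a fixed point and $[x]\leq c$, then $\underline x$ lies in the closure of $c$.
\end{lemma}

\begin{proof}
Let $K=G_x$. Since the closure $\bar c$ is invariant, there is a path $\omega_s$ in $\Lambda_K$ with $\omega_0\in\bar c$ and $\omega_1=\underline x$. Subdivide the $s$-interval and apply Lemma \ref{lem-spray} in $M_K$. This gives a continuous family of equivariant diffeomorphisms $\Phi_{s,t}$ with $\Phi_{0,t}=id$ and $\Phi_{s,t}(\omega_0(t))=\omega_s(t)$. For $\eta\in\Lambda$, let $E_s(\eta)$ be the concatenation of the paths
\[ t\mapsto\Phi_{s,t}(\eta(t))\qquad\text{and}\qquad u\mapsto\Phi_{s,1}\Phi_{us,1}^{-1}f\big(\Phi_{us,0}(\eta(0))\big). \]
This path runs from $\Phi_{s,0}(\eta(0))$ to its image under $f$, and has the same isotropy group as $\eta$. So $E_s$ is a continuous family of self-maps of $\Lambda$ preserving each $\Lambda_L$. As $E_0(\eta)$ is a reparametrization of $\eta$, we have $E_1(c)\subseteq c$, and hence $E_1(\bar c)\subseteq\bar c$. Finally, $E_1(\omega_0)=\underline x$.
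\end{proof}

Call a class $c$ of type $(H)$ \emph{absorbable} if $[x]\leq c$ for some fixed point $x\in A$. This property is unchanged by isovariant homotopies rel $A$.

\begin{lemma}\label{lem-local}
If $c=G\tilde c$ is not absorbable, then the fixed points of $f_H$ belonging to $\tilde c$ form a compact set, whose index is the coefficient of $\tilde c$ in $R(f_H)$.
\end{lemma}

\begin{proof}
There are an $\epsilon>0$ and a compact set $C\subseteq M_H$ such that every path in $\tilde c$ of diameter less than $\epsilon$ starts in $C$. Otherwise a sequence of paths in $\tilde c$ would converge to a constant path at a point $x\in M^H-M_H$. This point would be fixed, hence interior, and so would lie in $A$. By (F2) the class $[x]$ would be defined, and $[x]\leq c$.

Take $r_t$ from Lemma \ref{lem-compress} for this $\epsilon$. The path associated with a fixed point of $r_tf_H$ has diameter less than $\epsilon$. So the pairs belonging to $\tilde c$ form a closed subset of $C\times I$, and $(*)$ applies.
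\end{proof}

\subsection{Fixed points can be absorbed}

A \emph{tube} about an orbit $O\cong G/K$ in $\inte M$ is an invariant open neighborhood $N\cong G\times_KV$, where $V$ is an orthogonal representation of $K$. We write $|z|$ for the norm and $tz$ for scalar multiplication in the fibers. Multiplication by $t>0$ preserves isotropy groups.

\begin{prop}\label{prop-absorb}
Suppose that $\Fix(f_H)$ is discrete, and let $P\subseteq M_H$ be an $f$-stratum. Let $N$ be a tube about a fixed orbit $O\subseteq A$ which contains no other fixed orbit of $A$. Suppose that $f$ maps
\[ P_\delta=\{y\in WP\cap N:|y|\leq\delta\} \]
into $N$. Then there is an isovariant homotopy, rel $A$ and $M_H-WP$, which removes all fixed points in $P_\delta$, creates none in $M_H$, and is stationary on a neighborhood in $M_H$ of the other fixed points of $f_H$.
\end{prop}

\begin{proof}
For each fixed point $y\in P_\delta$, consider the ray $\{ty:0<t\leq1\}\subseteq P_\delta$. These fixed points can accumulate only on $O$, so the rays form a locally finite family of closed subsets of $N-O$. The maximal rays are pairwise disjoint. They are permuted freely by $W$, since $W$ acts freely on $M_H$ and preserves norms.

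Let $n=\dim P$. Thicken the maximal rays to pairwise disjoint half-spaces $D\cong D^{n-1}\times[0,\infty)$ in $M_H\cap N$, permuted by $W$, each containing its ray in its interior. Choose them so thin that they are bounded, closed and locally finite in $N-O$, that $f(D)\subseteq N$, and that $D$ contains no fixed points off its ray.

Fix one $D$, and let $Q$ be the component of $M_H\cap N$ containing it. Then $f(D)\subseteq Q$, because $D$ contains a fixed point. By (F2), $Q$ lies in a single fiber of $N\to O$. Let $\pi_t$ be a strong deformation retraction of the half-space $D$ onto $\partial D$, with $\pi_0=id$. With $\psi_z$ as in \eqref{eq-psi}, define
\[ g_t(z)=\psi_z\,\psi_{\pi_t(z)}^{-1}\,f(\pi_t(z))\in Q. \]
This is a homotopy of $f|_D$ rel $\partial D$. The equation $g_1(z)=z$ is equivalent to $f(\pi_1(z))=\pi_1(z)$, so $g_1$ has no fixed points.

The homotopy $g_t$ need not be controlled. To correct this, put $\nu(z)=2|z|+|f(z)|$ and
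\[ h_t(z)=\frac{\nu(z)}{\max\{\nu(z),|g_t(z)|\}}\;g_t(z)\in Q. \]
This is again a homotopy of $f|_D$ rel $\partial D$. Where $h_1\neq g_1$ we have $|h_1(z)|=\nu(z)>|z|$, so $h_1$ has no fixed points. The track of $z$ lies in the ball of radius $\nu(z)$ in one fiber, and $\nu(z)\to0$ as $z\to O$.

Do this for one $D$ in each $W$-orbit, extend by equivariance, and use the stationary homotopy on the rest of $M_H$. The closure of the support in $M$ lies in $M_H\cup O$, so the homotopy is controlled. Apply Proposition \ref{prop-extend}.
\end{proof}

\section{Isovariant fixed point theory}

\begin{thm}\label{thm-wecken}
Every map isovariantly homotopic to $f$ has at least $\Ni(f)$ fixed orbits. If no $f$-stratum has dimension two, then some such map has exactly $\Ni(f)$ fixed orbits.
\end{thm}

The second statement is proved by induction over the orbit types. We first carry out the inductive step.

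\begin{prop}\label{prop-step}
Suppose that $W$ is finite, that $f$ has finitely many fixed orbits in $A$, and that $\Fix(f_H)$ is discrete. Let $P\subseteq M_H$ be an $f$-stratum with $\dim P\neq2$. Let $\cT_P$ be a finite set of classes over $P$ which contains every essential class over $P$ that is not absorbable. Then $f$ is isovariantly homotopic, rel $A$ and $M_H-WP$, to a map with exactly $w(\cT_P)$ fixed orbits in $GP$, for which every class of $\cT_P$ is occupied.
\end{prop}

\begin{proof}
By Proposition \ref{prop-extend}, we may use any controlled $W$-homotopy on $WP$. Suppose first that $\dim P\geq3$.

\medskip

\textbf{Step 1: making the fixed set finite.} Fixed points in $WP$ can accumulate only on the fixed orbits in $A$. Apply Proposition \ref{prop-absorb} at each of these orbits, with $\delta$ small. Then $\Fix(f)\cap WP$ is finite.

For a class $c=G\tilde c$ over $P$, let $i(c)$ be the sum of the indices of $f_H$ at one point from each $W$-orbit of fixed points in $c$. Since $W$ acts freely, the total index belonging to $\tilde c$ is $i(c)$ times the order of the stabilizer of $\tilde c$ in $W$.

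\medskip

\textbf{Step 2: making $i(c)=0$ for absorbable $c$.} Suppose that $i(c)\neq0$ and that $[x]\leq c$ for a fixed point $x\in A$. Choose a tube $N$ about $Gx$ and a number $\delta$ as in Proposition \ref{prop-absorb}, so small that $P_\delta$ contains no fixed points. By Lemma \ref{lem-frontier}, after translating by $G$ we find a path $\omega\in c\cap\Lambda_H$ which lies in $P_{\delta/2}$.

Apply Lemma \ref{lem-moves}(b) in the component of $M_H\cap N$ containing $\omega$. Use a small ball about $\omega(0)$ with disjoint $W$-translates, and extend by equivariance. We create fixed points $y'$ and $y''$ in the class $c$, of indices $-i(c)$ and $i(c)$, with $|y''|<|y'|<\delta$. The new map still sends $P_\delta$ into $N$. Proposition \ref{prop-absorb}, applied with radius $|y''|$, now removes $Wy''$ and no other fixed point of $f_H$. This makes $i(c)$ zero and does not affect the other classes. Only finitely many classes need this treatment.

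\medskip

\textbf{Step 3: combining fixed points.} Suppose that two different $W$-orbits of fixed points lie in the same class. Suitable representatives are joined by a path $\alpha$ in $M_H$ with $f\alpha\simeq\alpha$ rel endpoints in $M_H$. By general position, we may assume that $\alpha$ projects to an embedded arc in $M_H/W$ which misses the other fixed orbits. A thin ball about $\alpha$ then has disjoint $W$-translates. Lemma \ref{lem-moves}(a) replaces the two orbits by one, or by none if their indices cancel. The same lemma removes any orbit of index zero. By $(*)$, these moves preserve every $i(c)$.

We are left with one fixed orbit in each class with $i(c)\neq0$, and no others. Such a class is not absorbable, by Step 2. It is therefore essential by Lemma \ref{lem-local}, and so belongs to $\cT_P$. Finally, use Lemma \ref{lem-moves}(b) to create one fixed orbit in each unoccupied class of $\cT_P$.

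\medskip

It remains to treat $\dim P\leq1$. Note that no class over a compact $P$ is absorbable. If $P$ is a point, its unique class is essential, so it lies in $\cT_P$ and there is nothing to do.

\medskip

\textbf{Circles.} In \eqref{eq-circle}, a linear homotopy replaces $\beta$ by any function on the circle $\R/\frac1q\Z$. If $e\neq1$, take $\beta=0$. There is then one fixed point, of index $\pm1$, in each component of $L_fP$. Thus $\cT_P$ consists of all the classes over $P$, and each contains one fixed orbit.

Suppose that $e=1$. If $\cT_P$ is empty, take $\beta=\frac12$. If $\cT_P=\{j\}$, take $\beta$ with values in $[j,j+\frac12]$, attaining $j$ once. Otherwise let $\beta$ increase strictly from $\min\cT_P$ to $\max\cT_P$ and then decrease strictly back. In each case $\beta$ is an integer at exactly $w(\cT_P)$ points, and takes every value in $\cT_P$.

\medskip

\textbf{Intervals.} Identify $P$ with $(0,1)$. Its stabilizer in $W$ is trivial, and there is one class $c$ over $P$. This class is essential because $P$ is contractible. Since $P$ is an open arc in a compact $1$-manifold and $f$ is isovariant, $f|_P$ extends to a self-map of the end compactification $[0,1]$. Linear homotopies which keep the values at the ends fixed are controlled.

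If an end is fixed, say $0$, we can deform $f$ so that $f(y)\leq y$ on $(0,1)$, with equality at no point or at exactly one point, as $\cT_P$ requires. If neither end is fixed, there are no arbitrarily short paths in $P$ from $y$ to $f(y)$ with $y$ tending to an end. By Lemma \ref{lem-frontier}, $c$ is not absorbable, so $\cT_P=\{c\}$. The affine map with the given end values has exactly one fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wecken}]
By homotopy invariance, it suffices to prove the lower bound for $f$ itself. We may assume that $f$ has finitely many fixed orbits. Let $\cT$ be the set of occupied classes. By Lemma \ref{lem-local}, every essential class is absorbable or occupied, so $\cT$ is a cover. There are at least $\#\cT_P$ fixed orbits in $GP$. On a circle of degree one, $\beta$ also attains each integer strictly between $\min\cT_P$ and $\max\cT_P$ at least twice. Hence $f$ has at least $w(\cT)\geq\Ni(f)$ fixed orbits.

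Conversely, choose a cover $\cT$ with $w(\cT)=\Ni(f)$, and let $\cT_k$ consist of its classes whose paths lie in $M_k$. We show by induction that $f$ can be deformed to have exactly $w(\cT_k)$ fixed orbits in $M_k$, with every class of $\cT_k$ occupied. This is vacuous for $k=0$.

Assume it for $k-1$, and apply Lemma \ref{lem-transverse} with $H=H_k$. If $W$ is infinite, this completes the step. Otherwise, let $c$ be an essential class of type $(H)$, and choose $c'\in\cT$ with $c'\leq c$. Either $c'=c$, or $c'\in\cT_{k-1}$ is occupied and $c$ is absorbable. So Proposition \ref{prop-step} applies to each of the finitely many $W$-orbits of $f$-strata in $M_H$ in turn. The other components of $M_H$ contain no fixed points, and the induction is complete.
\end{proof}

We have $\Ni(f)=0$ exactly when the empty set is a cover, that is, when no class is essential. This gives the following.

\begin{cor}\label{cor-complete}
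If no $f$-stratum has dimension two, then $f$ is isovariantly homotopic to a fixed point free map if and only if $R(f_H)=0$ for every isotropy group $H$ with finite Weyl group.
\end{cor}

\begin{rem}
The proof realizes every cover, not only a minimal one. For finite $G$ it therefore also gives the least number of fixed \emph{points}: in Definition \ref{defn-N}, multiply $w(\cT_P)$ by $|G/H|$ when $P\subseteq M_H$. For the identity of the reflection sphere $S^4$, the cheapest cover then consists of the inessential class of the mirror.
\end{rem}

\section{Comparison with equivariant fixed point theory}

\begin{thm}\label{thm-compare}
Suppose that $\pi_1(P)\to\pi_1(M^H)$ is injective for every $f$-stratum $P\subseteq M_H$. If $f$ is equivariantly homotopic to a fixed point free map, then it is isovariantly homotopic to one.
\end{thm}

\begin{proof}
The hypotheses are unchanged by isovariant homotopies. Assume inductively that $f$ has no fixed points in $A=M_{k-1}$, and let $H=H_k$. By Lemma \ref{lem-transverse}, we may assume that $W$ is finite and that $\Fix(f_H)$ is discrete. No class of type $(H)$ is absorbable. Let $P\subseteq M_H$ be an $f$-stratum, $\Gamma$ its stabilizer in $W$, and $X$ the component of $M^H\cap\inte M$ containing it. It suffices to remove the fixed points in $WP$, rel $A$ and $M_H-WP$.

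\medskip

\textbf{Claim 1: there is a compactly supported $\Gamma$-homotopy $e_t:P\to X$ from $f|_P$ to a map without fixed points.} Let $F_t$ be an equivariant homotopy from $f$ to a fixed point free map. By (F3), there is an equivariant homotopy $\rho_t$ of $id_M$, rel $A$, such that $\rho_1$ sends a neighborhood of $A$ into $A$. Cutting it off near $A$ makes its tracks arbitrarily small. We may thus assume that the maps $f\rho_t$ have no fixed points on some neighborhood of $A$, and that $F_1\rho_1$ has none at all.

Let $F'_t$ be the homotopy $f\rho_t$ followed by $F_t\rho_1$. The maps $F_t\rho_1$ send a neighborhood of $A$ into $A$. Hence the points of $P$ fixed by some $F'_t$ form a compact set. Choose a compactly supported invariant function $\mu:P\to I$ equal to $1$ on this set, and put $e_t(y)=F'_{t\mu(y)}(y)$.

\medskip

\textbf{Claim 2: no class over $P$ is essential.} Let $L$ be the space of paths $\omega$ in $X$ with $\omega(0)\in P$ and $\omega(1)=f(\omega(0))$. The pairs $(y,t)$ with $e_t(y)=y$ form a compact set, and each determines a component of $L$. As in $(*)$, the fixed points of $f$ belonging to any one component of $L$ have total index zero.

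If two fixed points belong to the same component of $L$, they are joined by a path $\alpha$ in $P$ with $f\alpha\simeq\alpha$ rel endpoints in $X$. Both paths lie in $P$, so by injectivity they are homotopic in $P$. Thus $L$ and $L_fP$ partition the fixed points in the same way, and the claim follows from Lemma \ref{lem-local}.

\medskip

If $\dim P\neq2$, we finish by applying Proposition \ref{prop-step} with $\cT_P=\emptyset$. If $P$ is compact, then $P=X$ and we extend $e_t$ by Proposition \ref{prop-extend}. In the remaining case, that proposition reduces the theorem to the following claim.

\medskip

\textbf{Claim 3: if $P$ is a noncompact surface, then $e_t$ can be chosen with values in $P$.} The group $\pi_1(P)$ is free. It is finitely generated by Lemma \ref{lem-compress}, and nontrivial by Claim 2, since a contractible stratum has an essential class. Let $\hat X\to X$ be the covering corresponding to the subgroup $\pi_1(P)$. Then $P$ lifts to an open subset of $\hat X$. Both surfaces are aspherical, so this inclusion is a homotopy equivalence.

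The action of $\Gamma$ on $X$ lifts uniquely to an action on $\hat X$ extending that on $P$. This action is free. Indeed, the lifts of the elements of $\Gamma$ to the universal cover form the torsion-free group $\pi_1(P/\Gamma)$, and a point stabilizer would lift to a finite subgroup. Lift $e_t$ to a $\Gamma$-homotopy $\hat e_t:P\to\hat X$ starting at $f|_P$, and let $C$ be its compact support.

Choose a compact connected subsurface $\Sigma\subseteq P/\Gamma$ which is a deformation retract and contains the image of $C\cup f(C)$ in its interior. Let $Y$ be the closure of its complement in $\hat X/\Gamma$. The inclusion $\Sigma\to\hat X/\Gamma$ is a homotopy equivalence, so $H^*(Y,\partial\Sigma;\Z)=0$ by excision. Each component of $Y$ therefore contains exactly one circle of $\partial\Sigma$. It retracts onto that circle, because restriction is an isomorphism on $H^1$. We obtain a retraction $\hat X/\Gamma\to\Sigma$ which sends $Y$ to $\partial\Sigma$. It lifts to a $\Gamma$-retraction $\kappa$ of $\hat X$ onto the preimage $\tilde\Sigma\subseteq P$ of $\Sigma$.

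Define $h_t=\kappa\hat e_t$ on $C$ and $h_t=f$ on $P-C$. Since $f(C)\subseteq\tilde\Sigma$, this is a continuous $\Gamma$-homotopy of $f|_P$, with values in $P$. Outside $C$ we have $h_1=e_1$. A point $y\in C$ lies in the interior of $\tilde\Sigma$, so $\kappa^{-1}(y)=\{y\}$, and $h_1(y)=y$ would imply $e_1(y)=y$. Hence $h_1$ has no fixed points.
\end{proof}

Let $H<K$ be isotropy groups with $WH$ finite. A \emph{gap} of $M$ is the codimension of an inclusion $X'\subseteq X$, where $X$ is a component of $M^H$ meeting $M_H$ and $X'$ is a component of $M^K$ meeting $M_K$.

\begin{cor}\label{cor-gaps}
Suppose that either
\begin{enumerate}[(a)]
\item all gaps of $M$ are at least three, or
\item $G$ is finite and nilpotent, and no gap of $M$ equals two.
\end{enumerate}
Then an isovariant self-map of $M$ is isovariantly homotopic to a fixed point free map if and only if it is equivariantly homotopic to one.
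\end{cor}

\begin{proof}
We work in $\inte M$. Let $P\subseteq X$ be as in the preceding proof. By (F2), $X-M_H$ is a finite union of closed submanifolds $X'$, whose codimensions are gaps. Delete those of codimension at least three, and call the result $X^\circ$. By general position, $X^\circ$ is connected and $\pi_1(X^\circ)\cong\pi_1(X)$. In case (a) we have $X^\circ=P$, and Theorem \ref{thm-compare} applies.

In case (b), let $W_X$ be the stabilizer of $X$ in $W$. Take $x\in X^\circ-M_H$ and put $K=G_x$. In a linear chart at $x$, the set $M^K$ is a hyperplane in $X$. All points off this hyperplane have the same isotropy group, which is $H$ because $M_H$ is dense in $X$. The stabilizer $N_K(H)/H$ of $x$ in $W_X$ is nontrivial, since $K$ is nilpotent. It acts freely off the hyperplane, so it is generated by a reflection. Thus $X^\circ/W_X$ is a manifold with boundary, and $P$ is a covering space of its interior. The composite $\pi_1(P)\to\pi_1(X^\circ)\to\pi_1(X^\circ/W_X)$ is therefore injective, and Theorem \ref{thm-compare} applies again.
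\end{proof}

For example, (a) holds for the permutation action of $\Sigma_n$ on the $n$th power of a closed manifold of dimension at least three.

\section{A counterexample in codimension two}

Let $C_2$ act on $T=\R^2/\Z^2$ by $x\mapsto-x$ and trivially on $S^3$, and put $M=T\times S^3$. The fixed set consists of four copies of $S^3$, so $M$ satisfies \eqref{eq-gap}.

\begin{thm}\label{thm-example}
For every $m\geq1$ there is an isovariant map $f:M\to M$ which is equivariantly homotopic to a fixed point free map, and whose isovariant homotopy class has least number of fixed points equal to $4m$.
\end{thm}

\begin{proof}
Put $\tau=\tau(u)=8\pi m(u-\frac18)$, and define $\gamma=(\gamma_1,\gamma_2):[0,\frac12]\to\R^2$ by
\[
\gamma(u)=\begin{cases}
(\frac12+2u,\ 0) & 0\leq u\leq\frac18,\\[2pt]
(\frac14+\frac12\cos\tau,\ \frac18\sin\tau) & \frac18\leq u\leq\frac38,\\[2pt]
(2u,\ 0) & \frac38\leq u\leq\frac12.
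\end{cases}
\]
The middle part runs $m$ times around an ellipse enclosing $(0,0)$ and $(\frac12,0)$. Let $b(u)=\max\{0,|u-\frac14|-\frac18\}$. On the strip $J=[0,\frac12]\times\R/\Z$, set
\[ g(u,v)=\gamma(u)+(0,\ b(u)\sin2\pi v). \]
On each boundary circle of $J$, this formula commutes with the involution modulo $\Z^2$. It therefore extends to an equivariant map $g:T\to T$. Choose $s_0\in S^3$, and let $f(x,s)=(g(x),s_0)$.

For $0<u<\frac12$, the point $g(u,v)$ is not in $(\frac12\Z)^2$. For $u\in\{0,\frac12\}$, it is in $(\frac12\Z)^2$ exactly when $v\in\frac12\Z$. So $g$ and $f$ are isovariant. The linear homotopy on $J$ from $g$ to $(u,v)\mapsto(u+\frac12,0)$ also commutes with the involution on $\partial J$. Hence $f$ is equivariantly homotopic to $(u,v,s)\mapsto(u+\frac12,0,s_0)$, which has no fixed points.

\medskip

\textbf{Claim 1: $f$ has exactly $4m$ fixed points, each of index $\pm1$.} The number $\gamma_1(u)-u$ is not an integer on the two outer intervals. On the middle interval it lies in $[-\frac58,\frac58]$, and can vanish only where $|\cos\tau|\leq\frac14$. At such points its derivative $-4\pi m\sin\tau-1$ is nonzero and has the sign of $-\sin\tau$. The function changes sign between consecutive multiples of $\pi$ in $\tau$. So for $1\leq j\leq2m$ it has exactly one zero $u_j$ with $(j-1)\pi<\tau(u_j)<j\pi$.

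Put $x_j=(u_j,\gamma_2(u_j))$. The fixed points of $f$ are the points $(\pm x_j,s_0)$. At both of them $\det(id-Df)=1-\gamma_1'(u_j)\neq0$, so they have the same index $\pm1$.

\medskip

To tell these points apart, consider
\[ \Theta(u,v)=\sin2\pi u+i\cos2\pi u\,\sin2\pi v. \]
This function is odd, and vanishes exactly on $T^{C_2}$. Write $T_e=T-T^{C_2}$.

\medskip

\textbf{Claim 2: there is a continuous invariant function $\ell:T_e\to\R$ such that $2\pi\ell(x)$ is an argument of $\Theta(g(x))/\Theta(x)$, and $\ell(x_j)=j$.} On $J\cap T_e$, the function $\Theta$ has nonnegative real part, and so has a continuous argument $\vartheta_0\in[-\frac\pi2,\frac\pi2]$. Over the two outer intervals, $\Theta g$ has nonpositive real part. Over the middle interval,
\[ \Theta g=\cos(\pi\cos\tau)-i\sin(\pi\cos\tau)\sin(\tfrac\pi4\sin\tau). \]
This equals $-1$ for $\tau\in\pi\Z$ and $1$ for $\tau\in\frac\pi2+\pi\Z$, and its imaginary part has the sign of $-\sin2\tau$. It therefore makes one counterclockwise turn each time $\tau$ increases by $\pi$. So $\Theta g$ has a continuous argument $\vartheta_1$ on $J\cap T_e$ such that
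\begin{itemize}
\item $|\vartheta_1-\pi|\leq\frac\pi2$ for $u\leq\frac18$,
\item $|\vartheta_1-2\pi j|<\pi$ for $(j-1)\pi<\tau<j\pi$, where $1\leq j\leq 2m$, and
\item $|\vartheta_1-\pi-4\pi m|\leq\frac\pi2$ for $u\geq\frac38$.
\end{itemize}
Put $\ell=(\vartheta_1-\vartheta_0)/2\pi$. On $\partial J\cap T_e$ the quotient $\Theta g/\Theta$ is a negative real number. Hence $\ell=\frac12$ for $u=0$ and $\ell=\frac12+2m$ for $u=\frac12$, and $\ell$ extends continuously to $T_e$ by $\ell(-x)=\ell(x)$. At the fixed point $x_j$, the value of $\ell$ is an integer within $\frac34$ of $j$, so it equals $j$.

\medskip

\textbf{Claim 3: every map isovariantly homotopic to $f$ has at least $4m$ fixed points.} Let $F_t$ be an isovariant homotopy of $f$. The map $f$ sends no component of $M^{C_2}$ to itself, so neither does any $F_t$. Hence
\[ Z=\{(z,t):F_t(z)=z\} \]
is a compact subset of $M_e\times I$, where $M_e=T_e\times S^3$. Regard $\Theta$ and $\ell$ as functions on $M_e$. Since $F_t$ is isovariant, $\Theta(F_t(z))/\Theta(z)$ never vanishes on $M_e\times I$. By homotopy lifting, $\ell$ extends to a continuous family $\ell_t$ such that $2\pi\ell_t$ is an argument of this quotient. Each $\ell_t$ is invariant, by uniqueness of lifts.

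On $Z$ the function $\ell_t(z)$ takes integer values. So the index of $F_t$ at its fixed points with $\ell_t=j$ is independent of $t$. For $1\leq j\leq2m$ this index is $\pm2$, by Claims 1 and 2. Thus $F_1$ has a free orbit of fixed points for each of these $2m$ values of $j$.
\end{proof}

\end{document}
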